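\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\pt}[1]{\langle #1\rangle}
\begin{document}

\title{\textbf{Jordan blocks of pedestal matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalues of the pedestal matrix of a finite poset are integer linear forms in its entries, but at special values of the entries the matrix acquires Jordan blocks. We give a formula for its minimal polynomial at every point, and prove that the closure of the non-diagonalizable locus is an arrangement of hyperplanes. The largest possible size of a Jordan block is bounded from both sides, with optimal constants, for every poset. It is found exactly for every Young diagram.
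\end{abstract}

\section{Statement of the main results}

Let $(X,\preccurlyeq)$ be a poset with $n\ge1$ elements, and let $\mathsf{Tot}_X$ be the set of its linear extensions $P:X\to\{1,\dots,n\}$. For $P,Q\in\mathsf{Tot}_X$ put
\[
\varepsilon_{PQ}=\{k:\ P(Q^{-1}(k))>P(Q^{-1}(k+1))\}\subseteq\{1,\dots,n-1\}.
\]
Take one variable $a_S$ for each $S\subseteq\{1,\dots,n-1\}$. The \emph{pedestal matrix} $M=M^X$ has the entries $M_{PQ}=a_{\varepsilon_{PQ}}$. Kenyon, Kontsevich, Ogievetsky, Pohoata, Sawin and Shlosman \cite{K} proved that its eigenvalues are integer linear forms in the $a_S$. They asked when it fails to be diagonalizable.

Let $\mathcal N_X$ be the set of complex points $a=(a_S)$ at which $M$ is not diagonalizable. Let $J(X)$ be the largest size of a Jordan block of $M$, over all complex points.

For example, if $X=\{u,v,w\}$ with the single relation $u\prec v$, then
\[
M=\begin{pmatrix}a_\emptyset&a_2&a_1\\ a_2&a_\emptyset&a_1\\ a_2&a_1&a_\emptyset\end{pmatrix}.
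\]
The set $\mathcal N_X$ consists of the points where exactly one of $a_1+2a_2$ and $2a_1+a_2$ vanishes, and $J(X)=2$. The first of these two hyperplanes was noticed in \cite{K}.

\vskip.2cm
The general answer needs some notation. A \emph{filter} is an order-preserving surjection $F:X\to\{1,\dots,k\}$. Its \emph{floors} are its fibers, and its \emph{type} is the set $\tau(F)=\{|F^{-1}\{1,\dots,j\}|:1\le j<k\}$. We use the coordinates $b_S$ defined by $a_T=\sum_{S\supseteq T}b_S$.

A partition of $X$ is \emph{transverse} \cite{DKR} if its blocks are antichains and are the floors of some filter. List each block of such a partition in some order $v_1,v_2,\dots$, and collect all the directed edges $(v_j,v_{j+1})$. We call the resulting set $E$ of edges a \emph{path system}. It has $n-|E|$ blocks, and its subsets are again path systems. For $E'\subseteq E$ put
\[
N(E',E)=\sum_F b_{\tau(F)},\qquad \lambda_E=N(E,E).
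\]
Here $F$ runs over the filters with $F(u)=F(v)$ for $(u,v)\in E'$ and $F(u)<F(v)$ for $(u,v)\in E\setminus E'$. Summing over the chains $E'=E_0\subsetneq\dots\subsetneq E_k=E$, define
\begin{align}
G_{E',E}(\zeta)&=\sum\frac{N(E_0,E_1)\cdots N(E_{k-1},E_k)}{(\zeta-\lambda_{E_0})\cdots(\zeta-\lambda_{E_k})},\label{G}\\
R(E',E)&={\sum}'\ \frac{N(E_0,E_1)\cdots N(E_{k-1},E_k)}{\prod_{0<i<k}(\lambda_E-\lambda_{E_i})}\qquad(E'\ne E).\label{R}
\end{align}
The prime means that the terms whose denominator vanishes at the given point are left out.

\begin{theorem}\label{locus}
Let $X$ be any finite poset.
\begin{enumerate}
\item[(a)] At every point, the minimal polynomial of $M$ is the least common denominator of the rational functions $G_{E',E}(\zeta)$, taken in lowest terms.
\item[(b)] $M$ is diagonalizable at a point if and only if $R(E',E)=0$ for all $E'\subsetneq E$ such that $\lambda_{E'}=\lambda_E$ at that point.
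\item[(c)] The closure of $\mathcal N_X$ is the union of those hyperplanes $\{\lambda_{E'}=\lambda_E\}$, $E'\subsetneq E$, at whose general point $R(E',E)\ne0$. Jordan blocks of size greater than $k$ occur only inside finitely many subspaces of codimension $k$.
\end{enumerate}
\end{theorem}

Let $h$ be the number of elements in a longest chain of $X$. Let $\delta$ be the least number of elements whose removal turns $X$ into an ordinal sum of antichains of size at most two. (In an ordinal sum $Y_1\oplus Y_2\oplus\cdots$, all of $Y_i$ lies below all of $Y_j$ for $i<j$.)

\begin{theorem}\label{size}
For every finite poset,
\[
\max\{\delta/2,\ n-2h\}\ \le\ J(X)-1\ \le\ \min\{4\delta,\ n-h\}.
\]
Each of the four bounds is attained with $J(X)$ arbitrarily large. In particular, $M$ is diagonalizable at all points if and only if $X$ is an ordinal sum of antichains of size at most two.
\end{theorem}

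The examples of \cite{K} are Young diagrams, and for these we have the exact value.

\begin{theorem}\label{young}
If $X$ is a Young diagram, then $J(X)=n-h+1$, except for the shapes $(p,p)$, $(p,p-1)$, $(p,1^{p-1})$ with $p\ge2$ and their transposes. For the exceptional shapes $J(X)=n-h$.
\end{theorem}

We do not obtain a closed formula for $J(X)$ for an arbitrary poset, and we do not count the Jordan blocks of each size.

\vskip.2cm
Pedestal matrices come from \cite{OS}. When all $b_S$ are positive, $M$ is a multiple of the transition matrix of a chamber walk of the kind studied in \cite{BHR,BD,Br}. Brown's theorem on convex sets of chambers then gives the eigenvalues, their multiplicities and diagonalizability; we recall it in Section 2.1. Steinberg \cite{St} proved diagonalizability for arbitrary weights, provided that comparable flats have different eigenvalues. Our subject is what happens when this condition fails.

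If $X$ is an antichain, $M$ represents a general element of Solomon's descent algebra (see \cite{GP}). In this case the value $J(X)=n-1$ goes back to Atkinson's computation of the nilpotency index of the radical \cite{At}.

Our tool is a family of small invariant subspaces spanned by products of Heaviside functions. Such products are due to Varchenko and Gelfand \cite{VG}. They were applied to chamber walks by Denham \cite{De} and studied on cones by Dorpalen-Barry \cite{DB}. The tournament construction of \cite{K} and the subarrangement walks of \cite{AD} are closely related. Reading diagonalizability from poles is the method of \cite[\S8]{Br}.

Section 2 constructs these subspaces, Section 3 proves the theorems, and the Appendix gives the extremal examples.

\section{Filters and path systems}

\subsection{The spectrum}

For a filter $F$ and $P\in\mathsf{Tot}_X$, let $FP$ be the linear extension that lists the floors of $F$ in turn, each in the order $P$. We have $FP=Q$ exactly when $F$ is obtained by cutting $Q$ at a set of places containing $\varepsilon_{PQ}$. So $M$ acts on functions on $\mathsf{Tot}_X$ by
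\begin{equation}\label{walk}
(Mf)(P)=\sum_F b_{\tau(F)}f(FP).
\end{equation}
This is the filter decomposition of \cite[\S3.1]{K}.

The form $\lambda_E$ depends only on the partition $\pi$ into the blocks of $E$, so we may also call it $\lambda_\pi$. Applied to (\ref{walk}), Theorem 2 of \cite{Br} says the following. If all $b_S>0$, then $M$ is diagonalizable, and each transverse partition $\pi$ contributes the eigenvalue $\lambda_\pi$ with multiplicity $\prod_{B\in\pi}(|B|-1)!$. Let $\Lambda$ be the set of distinct linear forms among the $\lambda_\pi$. The polynomial identity
\begin{equation}\label{min}
\prod_{\mu\in\Lambda}(M-\mu)=0
\end{equation}
holds for positive $b$, hence for all $b$. In particular $M$ is diagonalizable at a generic point, as was observed in the examples of \cite{K}.

\subsection{Invariant subspaces}

For an ordered pair $e=(u,v)$, let $g_e(P)$ be $1$ if $P(u)<P(v)$ and $0$ otherwise. Put $g_E=\prod_{e\in E}g_e$. For a path system $E$, let $V_E$ be the span of the $g_{E'}$ with $E'\subseteq E$.

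\begin{lemma}\label{inv}
The functions $g_{E'}$, $E'\subseteq E$, form a basis of $V_E$. The spaces $V_E$ together span all functions on $\mathsf{Tot}_X$. They are invariant under $M$, since
\begin{equation}\label{tri}
Mg_E=\sum_{E'\subseteq E}N(E',E)\,g_{E'}.
\end{equation}
\end{lemma}

\begin{proof}
The value $g_e(FP)$ is $1$, $g_e(P)$ or $0$ according as $F(u)$ is less than, equal to or greater than $F(v)$. With (\ref{walk}) this gives (\ref{tri}).

Every orientation of the edges of $E$ is induced by a linear extension: order each block suitably, and list the blocks as the floors of a filter. So $(g_e)_{e\in E}$ maps $\mathsf{Tot}_X$ onto $\{0,1\}^E$, and the monomials $g_{E'}$ are independent.

The indicator of a linear extension $P$ is $g_H$, where $H$ is the path through all of $X$ in the order $P$. It therefore suffices to show that $g_H\in\sum_EV_E$ whenever $H$ is a union of vertex-disjoint directed paths. We use induction on $|H|$.

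Suppose that $H$ is not a path system. For components $B,C$ of the graph $(X,H)$, draw an arrow $B\to C$ if an element of $B$ lies strictly below an element of $C$. These arrows contain a cycle, possibly a loop, since otherwise the partition would be transverse. Thus there are distinct components $B_1,\dots,B_k$ and $u_j,v_j\in B_j$ with $u_j\prec v_{j+1}$, indices modulo $k$. Reorient $H$ so that it leads from $v_j$ to $u_j$ for every $j$. No linear extension induces this orientation. Hence a product of factors $g_e$ or $1-g_e$, one for each $e\in H$, vanishes. Expanding it expresses $g_H$ through the $g_{H'}$ with $H'\subsetneq H$.
\end{proof}

\subsection{Top types}

A \emph{stacking} of $E$ is a filter whose floors are the blocks of $E$. The types of the stackings are the \emph{top types} of $E$. The form $\lambda_E$ involves only variables $b_S$ with $|S|\le n-|E|-1$. Those with $|S|=n-|E|-1$ that occur in it correspond exactly to the top types, and there is at least one. Consequently, along a chain $E_0\subsetneq\dots\subsetneq E_k$,
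\begin{equation}\label{indep}
\text{the forms }\lambda_{E_{i-1}}-\lambda_{E_i},\ 1\le i\le k,\text{ are linearly independent.}
\end{equation}

An \emph{ideal of $E$} is an order ideal of $X$ that is a union of blocks of $E$. For $S=\{s_1<\dots<s_k\}$, let $\pt S=\pt{s_1,\dots,s_k}$ be the point at which $b_S=1$ and all other $b$'s vanish. The value of $\lambda_E$ at this point is the number of flags of ideals of $E$ with sizes $s_1,\dots,s_k$.

\section{Proofs of the main results}

We proceed as follows.
\begin{enumerate}
\item Theorem \ref{locus} and the upper bounds are derived from the triangular form (\ref{tri}).
\item We give a condition under which exactly one term of (\ref{G}) has a pole of the highest order, so that nothing can cancel it.
\item We satisfy this condition by inserting the edges of a path system in a suitable order, first for general posets and then for Young diagrams.
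\end{enumerate}

\subsection{The non-diagonalizable locus}

By Lemma \ref{inv}, the minimal polynomial of $M$ is the least common multiple of its minimal polynomials on the spaces $V_E$. The minimal polynomial of a matrix is the least common denominator of the entries of its resolvent. On $V_E$ the matrix of $M$ is triangular, with entries $N(E',E'')$. The geometric series shows that $(\zeta-M)^{-1}$ has the entries $G_{E',E''}(\zeta)$. This proves (a).

In particular, a Jordan block of size greater than $k$ requires a chain of $k+1$ path systems with the same value of $\lambda$. By (\ref{indep}) this gives the last assertion of (c). A path system has at least $h$ blocks, so we also get $J(X)-1\le n-h$.

\vskip.2cm
For (b), fix a point, a path system $E$ and a number $\lambda$. Let $K$ be the matrix of $\lambda-M$ on $V_E$. Let $I$ be the set of $E'\subseteq E$ with $\lambda_{E'}=\lambda$, and let $O$ be the set of the other subsets. The triangular matrix $K_{OO}$ is invertible. The algebraic multiplicity of $\lambda$ is $|I|$, and $\dim\ker K=|I|$ if and only if
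\[
K_{II}-K_{IO}K_{OO}^{-1}K_{OI}=0 .
\]
Expand $K_{OO}^{-1}$ in a geometric series. The $(E',E'')$ entry of the left side is then $-R(E',E'')$ if $E'\subsetneq E''$, and zero otherwise. This proves (b).

\vskip.2cm
For (c), consider the matrices of rational functions
\[
\Pi_\mu=\prod_{\nu\in\Lambda\setminus\{\mu\}}\frac{M-\nu}{\mu-\nu},\qquad\mu\in\Lambda .
\]
By (\ref{min}) they are orthogonal idempotents with sum $1$, and $M\Pi_\mu=\mu\Pi_\mu$. The poles of their entries form a union $Z$ of hyperplanes. Outside $Z$ these identities can be evaluated, so $\mathcal N_X\subseteq Z$.

In the other direction we use the reduction process of perturbation theory \cite[Ch.~II, \S2]{Ka}. Let $M$ be diagonalizable at $b$. Choose $c$ so that the numbers $\mu(c)$ are distinct, and restrict everything to the line $b+tc$. Fix an eigenvalue $\lambda$ of $M(b)$, and let $C=\{\mu\in\Lambda:\mu(b)=\lambda\}$. The sum $\Pi(t)=\sum_{\mu\in C}\Pi_\mu$ is a contour integral of the resolvent around $\lambda$, so it is holomorphic at $t=0$. We have
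\[
(M-\lambda)\Pi(t)=tW(t),\qquad W(t)=\sum_{\mu\in C}\mu(c)\Pi_\mu .
\]
The left side vanishes at $t=0$, because $M(b)$ is diagonalizable. Hence $W$ is holomorphic at $0$, and so is
\[
\Pi_\mu=\Pi(t)\prod_{\nu\in C\setminus\{\mu\}}\frac{W(t)-\nu(c)}{\mu(c)-\nu(c)},\qquad \mu\in C.
\]
Thus all the $\Pi_\mu(b+tc)$ stay bounded as $t\to0$.

Now take a hyperplane of $Z$ and an entry of some $\Pi_\mu$, in lowest terms, with a pole on it. The numerator is nonzero on a dense Zariski open subset of the hyperplane. Boundedness fails at the points of this subset, so they belong to $\mathcal N_X$. Therefore $\overline{\mathcal N_X}=Z$, and a hyperplane lies in $Z$ exactly when its general point lies in $\mathcal N_X$. Part (b) turns this into the description in (c).

\subsection{The bound $4\delta$}

\begin{lemma}\label{parity}
If $J(X)>k$, there is a chain of path systems $E_0\subsetneq\dots\subsetneq E_k$ with the following property. If an automorphism of $X$ reverses the edges of a set $T\subseteq E_k$ and fixes the other edges of $E_k$, then each $E_i\setminus E_{i-1}$ contains an even number of edges of $T$.
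\end{lemma}

\begin{proof}
Take a point and a space $V_E$ on which $M$ has a Jordan block of size greater than $k$. In the basis $f_{E'}=\prod_{e\in E'}(2g_e-1)$, the matrix of $M$ is still triangular with respect to inclusion. Expanding its resolvent as in (\ref{G}), we find a chain $E_0\subsetneq\dots\subsetneq E_k$ whose consecutive members are joined by nonzero entries. An automorphism as in the statement commutes with $M$ and multiplies $f_{E'}$ by $(-1)^{|E'\cap T|}$ for $E'\subseteq E_k$. So this sign is constant along the chain.
\end{proof}

Let $|\Delta|=\delta$ and $X\setminus\Delta=Y_1\oplus Y_2\oplus\cdots$, where the $Y_j$ are antichains of size at most two. Take a chain as in Lemma \ref{parity}. A block $B$ of $E_k$ that meets $\Delta$ has at most $|B\cap\Delta|+1\le2|B\cap\Delta|$ edges. So these blocks have at most $2\delta$ edges in all.

Every other block that has an edge is a two-element summand $Y_j$. An element of $\Delta$ can lie above exactly one member of at most one such summand, and below exactly one member of at most one. Hence, with at most $2\delta$ exceptions, the transposition of $Y_j$ is an automorphism of $X$. By Lemma \ref{parity}, the edge of such a $Y_j$ lies in no $E_i\setminus E_{i-1}$. Therefore $k\le4\delta$.

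\subsection{Isolating one term}

Let $E_0\subseteq E$ be path systems. Insert the edges $e_1,\dots,e_r$ of $E\setminus E_0$ one at a time, and put
\[
E_i=E_0\cup\{e_1,\dots,e_i\},\qquad\lambda_i=\lambda_{E_i},\qquad L_i=\{b:\lambda_i=\dots=\lambda_r\}.
\]
For $e_i=(u,v)$ let $N_i^+=N(E_{i-1},E_i)$, and let $N_i^-$ be the same sum with $F(u)>F(v)$ in place of $F(u)<F(v)$. Then
\begin{equation}\label{pm}
\lambda_{i-1}-\lambda_i=N_i^++N_i^- .
\end{equation}
The \emph{rivals} of step $i$ are the systems $E_{i-1}\cup\{e_j\}$ with $j>i$. Call step $i$ \emph{good} if
\begin{enumerate}
\item[(A)] $N_i^+$ and $N_i^-$ are linearly independent on $L_i$, and
\item[(B)] for each rival $E'$, the form $\lambda_{E'}-\lambda_i$ is not identically zero on $L_i$.
\end{enumerate}

\begin{lemma}\label{chain}
If all $r$ steps are good, then $J(X)\ge r+1$.
\end{lemma}

\begin{proof}
By (A) and (\ref{pm}), $N_i^+$ is not identically zero on $L_{i-1}$. A point of $L_j$ can be moved into $L_{j-1}$ by changing one coordinate $b_S$, where $S$ is a top type of $E_{j-1}$. This coordinate does not occur in $N_i^+$ for $i>j$, nor in the forms of (B) for $i\ge j$. Repeating this move, we see that none of the forms $N_i^+$, and none of the forms in (B), vanishes identically on $L_0$.

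Choose a point of $L_0$ at which they are all nonzero. A term of $G_{E_0,E}$ can have a pole of order $r+1$ at $\lambda_0$ only if its chain adds one edge at a time and all its members have the eigenvalue $\lambda_0$. Our chain gives such a term, with nonzero numerator. Any other chain that adds one edge at a time passes through a rival. So $G_{E_0,E}$ has a pole of order $r+1$, and Theorem \ref{locus}(a) applies.
\end{proof}

\begin{lemma}\label{test}
Condition (A) holds if exactly one of $N_i^+,N_i^-$ vanishes at some point of $L_i$. Condition (B) holds for every rival whose set of top types differs from that of $E_i$.
\end{lemma}

\begin{proof}
The sum of the points $\pt S$ over the top types $S$ of $E_{i-1}$ lies in $L_i$. Both $N_i^\pm$ are positive there, because in a stacking of $E_i$ the new block can be split in either order. This proves the first claim.

For the second, restrict to the coordinates $b_S$ with $|S|=n-|E_i|-1$. There $\lambda_{i+1},\dots,\lambda_r$ vanish, while $\lambda_i$ and $\lambda_{E'}$ are nonzero and not proportional. Take a point with $\lambda_i=0\ne\lambda_{E'}$.
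\end{proof}

\subsection{Four kinds of good steps}

Split $X$ into nonempty \emph{layers} $A_1,A_2,\dots$, where $A_d$ consists of minimal elements of $X_d=A_d\cup A_{d+1}\cup\cdots$. Call $A_d$ \emph{full} if it contains all of them. In that case every element of $X_{d+1}$ lies above an element of $A_d$. The layers form a transverse partition. We choose a path through each layer, and take the edges of $E$ from these paths.

The blocks of a path system are partially ordered by the relation generated by $\preccurlyeq$. We say that a system is \emph{based at $d$} if $A_1,\dots,A_{d-1}$ are blocks and form a chain below all the other blocks. Their union is the \emph{base}, and $m$ denotes its size. Every ideal of the system with more than $m$ elements contains the base. If $A_d$ is full, then the $d$-th floor of every stacking lies in $A_d$, and the system becomes based at $d+1$ once $A_d$ is a single block.

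\begin{lemma}\label{moves}
Let $E_{i-1}$ be based at $d$. Step $i$ is good in each of the following cases.
\begin{enumerate}
\item[(I)] $A_d$ is full. Its blocks are singletons, except for an initial segment $B$ of its path with $|B|\ge2$. The edge $e_i$ prolongs $B$.
\item[(II)] $A_d=\{x,y\}$ is full, all blocks in $X_d$ are singletons, and $e_i=(x,y)$. For some $s$, the posets $X_d\setminus\{x\}$ and $X_d\setminus\{y\}$ have different numbers of order ideals of size $s$.
\item[(III)] $X_d$ has exactly two minimal elements $x,y$, and $A_d=\{x\}$. The layer $A_{d+1}$ is full, its blocks are singletons, its path starts at $y$, and $e_i$ is the first edge of this path.
\item[(IV)] $A_d$ and $A_{d+1}$ are full. The blocks of $A_d$ are $B$ and $\{z\}$, with $|B|\ge2$, and $e_{i+1}$ joins them. The blocks of $A_{d+1}$ are singletons, and $e_i=(y,x)$ is the first edge of its path. Either $y$ is the only element of $A_{d+1}$ lying above no element of $B$, or $y$ is the only one lying above $z$.
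\end{enumerate}
After a step of kind (III) the system is based at $d+1$.
\end{lemma}

\begin{proof}
We use Lemma \ref{test} throughout.

(I) Let $S$ be the type of a stacking of $E_{i-1}$ whose $d$-th floor is $B$. Every stacking of this type has $B$ as its $d$-th floor. So $\pt S\in L_i$, and $N_i^-=0<N_i^+$ there. The system $E_i$ has a stacking whose $d$-th floor has size $|B|+1\ge3$, and no rival has one.

(II) The forms $\lambda_i,\dots,\lambda_r$ vanish at $\pt{m+1}$ and at $\pt{m+1,m+1+s}$. At the first point $N_i^+=N_i^-=1$, and every rival has the value $2$. At the second point $N_i^+$ and $N_i^-$ are the two different numbers in the hypothesis.

(III) The system $E_{i-1}$ has two ideals of size $m+1$, obtained by adding $x$ or $y$ to the base. Every rival keeps both, while $E_i,\dots,E_r$ keep exactly the first. So the point $\pt{m+1}$ gives both (A) and (B). The last assertion of the lemma holds because all elements of $A_{d+1}\setminus\{y\}$ lie above $x$.

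(IV) The rival that joins $z$ to $B$ has more singleton blocks than $E_i$, hence different top types. We need only treat the other rivals.

Suppose first that $y$ is the only element of $A_{d+1}$ not above $B$. Then $E_{i-1}$ has just one flag of ideals of sizes $m+1,m+2$: add $z$ to the base, and then $y$. Step $i$ destroys this flag, and the other rivals keep it. So the point $\pt{m+1,m+2}$ gives (A) and (B).

Otherwise $y$ is the only element of $A_{d+1}$ above $z$, and all of $A_{d+1}$ lies above $B$. Put $s=m+|B|$ and $k=|A_{d+1}|$. The only ideal of $E_{i-1}$ of size $s$ is the union of the base and $B$. It can be enlarged by one element in $k$ ways, namely by $z$ or by an element of $A_{d+1}\setminus\{y\}$. For $E_i$ there are $k-1$ ways, and for each of the other rivals there are $k$ or $k-2$. The systems $E_{i+1},\dots,E_r$ have no ideal of size $s$. So $\lambda_i,\dots,\lambda_r$ vanish at the point
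\[
\pt{s,s+1}-(k-1)\pt s .
\]
There the other rivals have the values $\pm1$, and $(N_i^+,N_i^-)=(0,1)$.
\end{proof}

\subsection{Lower bounds for all posets}

Take all layers full, so that there are $h$ of them. Put the first edge of each path into $E_0$. Insert the remaining edges by steps (I), from the lowest layer upwards. There are at least $n-2h$ steps, so $J(X)-1\ge n-2h$.

\vskip.2cm
For the bound $\delta/2$ we build the layers in \emph{stages}. Let $U$ be the set of elements not yet used, and $A$ the set of its minimal elements. There are three cases.

\begin{enumerate}
\item[($\alpha$)] $|A|\le2$, and all of $U\setminus A$ lies above all of $A$. The stage is the layer $A$. Its edge, if it has one, goes into $E_0$.
\item[($\beta$)] $A=\{x,y\}$, and some element of $U\setminus A$ is not above $y$. A minimal such element is minimal in $U\setminus\{x\}$. So the set $A'$ of minimal elements of $U\setminus\{x\}$ contains $y$ and at least one more element. The stage consists of the layers $\{x\}$ and $A'$. One step (III), followed by steps (I), inserts all $|A'|-1$ edges.
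\item[($\gamma$)] $|A|\ge3$. The stage is the layer $A$. Its first edge goes into $E_0$, and the other $|A|-2$ are inserted by steps (I).
\end{enumerate}

We make one modification. Call a stage ($\gamma$) \emph{special} if the next stage is a pair $\{p,q\}$ of kind ($\alpha$) and no element of $A$ lies below both $p$ and $q$. In that case we end the path of $A$ at an element $z\prec p$. The edge $(p,q)$ is left out of $E_0$ and is inserted by a step (IV), just before the last edge of $A$. A special stage thus provides $|A|-1$ steps.

Let $r$ be the total number of steps. By Lemmas \ref{chain} and \ref{moves}, it remains to show that $\delta\le2r$. We go through the stages from last to first, building a subposet $Y$ that is an ordinal sum of antichains of size at most two. Its lowest summand $Y_1$, initially empty, will be a pair only when it is the stage just treated and that stage is of kind ($\alpha$). The \emph{cost} of a stage is its size minus the increase of $|Y|$.

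At a stage ($\alpha$), add $A$ to $Y$. The cost is $0$.

At a stage ($\beta$), add an element of $A'$ that lies below all of $Y_1$, if there is one. If there is none, then $Y_1=\{p,q\}$ and, say, $p$ is not above $y$. So $x\prec u\prec p$ for some $u\in A'\setminus\{y\}$. Remove $q$, and add $x$ and $u$. In both cases the cost is $|A'|\le2(|A'|-1)$.

At a stage ($\gamma$) that is not special, add an element of $A$ that lies below all of $Y_1$. The cost is $|A|-1\le2(|A|-2)$. At a special stage, remove $q$ and add $z$. The cost is $|A|\le2(|A|-1)$.

Each stage costs at most twice the number of steps it provides, so $\delta\le|X\setminus Y|\le2r$. The inequalities of Theorem \ref{size} are proved. Their sharpness is shown in the Appendix.

\subsection{Thin Young diagrams}

The cells $(i,j)$ of a diagram are ordered componentwise, $i$ being the row. Its full layers are the antidiagonals $A_d=\{(i,j)\in X:i+j=d+1\}$, $1\le d\le h$. Up to transposition, a diagram that does not contain the shape $(3,2,1)$ has at most two rows or is a hook. In these cases we take $E_0=\emptyset$ and insert the edges from the lowest layer upwards.

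For the shape $(p,q)$, the two-element layers are $\{(1,d),(2,d-1)\}$ with $2\le d\le\min(p,q+1)$. If $d<p$, removing $(1,d)$ from $X_d$ leaves two minimal elements, while removing $(2,d-1)$ leaves one. So (II) applies with $s=1$. This gives $n-h$ good steps, except for the shapes $(p,p)$ and $(p,p-1)$ with $p\ge2$. For those we omit the last edge and get $n-h-1$ steps.

Now let $X$ be a hook. Suppose that $X_d$ consists of two chains of lengths $p'>q'\ge1$. Removing one or the other minimal element leaves $q'+1$ or $q'$ ideals of size $q'$, so (II) applies. A hook with unequal arms therefore has $n-h$ good steps.

If both arms have length $q\ge2$, we let the second layer be a single cell and begin with a step (III). This leaves chains of lengths $q-1$ and $q-2$, which give $q-2$ steps (II). The total is $q-1=n-h-1$.

It remains to exclude a block of size $n-h+1$ for the exceptional shapes. By (\ref{G}), such a block requires a chain $\emptyset=E_0\subsetneq\dots\subsetneq E_r$ with $r=n-h\ge1$, all $\lambda_i$ equal and all $N_i^+\ne0$. Then $E_r$ has $h$ blocks. In these shapes every cell lies on a chain with $h$ elements, so the blocks are the antidiagonals. These have at most two cells. Hence $e_r$ joins the two cells of some $A_d$, and all other antidiagonals are blocks of $E_{r-1}$. Both cells lie above the block $A_{d-1}$, and below the block $A_{d+1}$ if $d<h$. Exchanging them shows that $N_r^+=N_r^-$. By (\ref{pm}) we get $N_r^+=0$, a contradiction.

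\subsection{Young diagrams containing $(3,2,1)$}

We take $E_0=\emptyset$ and show that all $n-h$ edges of suitable paths through the antidiagonals can be inserted by good steps.

\vskip.2cm\noindent\textbf{The layers.} Suppose that a cell of the $(d+1)$-st antidiagonal is missing from $X$. Move the cells of $A_{d+1}$ in earlier rows one place left, and those in later rows one place up. This injects $A_{d+1}$ into $A_d$. So the sizes of the layers first run through $1,2,3,\dots$ and then weakly decrease. There are therefore $D\ge3$ and $\ell\ge0$ such that $A_3,\dots,A_D$ have at least three cells, $A_{D+1},\dots,A_{D+\ell}$ have two, and the later layers have one.

We say that $X$ \emph{has a tail} if $\ell\ge1$ and $A_{D+\ell}$ meets the first row or the first column. After a transposition, we assume that it meets the first row. If $\ell\ge2$ there is always a tail, because two cells of a layer outside the first row and column cover at least three cells.

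\vskip.2cm\noindent\textbf{The paths.} We choose the last vertex $z_d$ of the path in $A_d$ for $d=D,D-1,\dots,3$. If $\ell=0$ or there is a tail, let $z_D$ be the cell of $A_D$ with the least row number. In the case of a tail this is $(1,D)$.

In all other cases $A_{d+1}$ has at least two cells. Of its two extreme cells, those with the least row number and the least column number, choose one that differs from $z_{d+1}$. (There is no restriction if $d=D$.) Call it $y$, and start the path of $A_{d+1}$ there. Suppose that $y=(i,j)$ has the least row number; the other case is the transpose of this one.
\begin{itemize}
\item If $i=1$, put $z_d=(1,j-1)$. Then $y$ is the only cell of $A_{d+1}$ lying above no cell of $A_d\setminus\{z_d\}$.
\item If $i>1$, put $z_d=(i-1,j)$. Then $y$ is the only cell of $A_{d+1}$ above $z_d$.
\end{itemize}
This rule could give $z_3=(2,2)$ only if $A_4$ were $\{(3,2),(4,1)\}$ or its transpose. But then $D=3$ and there is a tail, so the rule is not used. Hence $z_3$ is $(3,1)$ or $(1,3)$.

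\vskip.2cm\noindent\textbf{The first two steps.} We describe them for $z_3=(3,1)$, the other case being the transpose. The path in $A_3$ is $(2,2),(1,3),(3,1)$. Let $e_1$ be its first edge, and let $e_2=((1,2),(2,1))$.

The diagram has two ideals of size $2$. It has three ideals of size $3$: a row, a column and a corner. The system $E_1$ loses only the row of size $3$. The systems $E_2,E_3,\dots$ keep only the corner. So $\lambda_1=\lambda_2=\dots=2$ at the point $2\pt3-\pt2$, and $(N_1^+,N_1^-)=(0,2)$ there. At this point the rival with the other edge of $A_3$ has the value $0$, and the rivals with an edge in a higher layer have the value $4$. The rival $\{e_2\}$ has a stacking whose second floor has size $2$, and $E_1$ has none. By Lemma \ref{test}, step 1 is good.

The forms $\lambda_2,\lambda_3,\dots$ vanish at $\pt2$ and at $\pt{2,3}$. The values of $(N_2^+,N_2^-)$ at these points are $(1,1)$ and $(1,2)$. Every rival of step 2 has the value $2$ at $\pt2$. So step 2 is good.

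\vskip.2cm\noindent\textbf{The wide layers.} The system is now based at $3$, and $A_3$ lacks only its last edge. For $d=3,\dots,D-1$ we do the following. Insert the first edge of $A_{d+1}$ by (IV), then the last edge of $A_d$ by (I), and then the further edges of $A_{d+1}$, except the last one, by (I). We arrive at a system based at $D$, in which the blocks of $A_D$ are $B=A_D\setminus\{z_D\}$ and $\{z_D\}$.

If $\ell=0$, one step (I) finishes the construction. If $\ell=1$ and there is no tail, a step (IV) and a step (I) finish it.

\vskip.2cm\noindent\textbf{The tail.} Let $A_j=\{(1,j),x_j\}$ for $D<j\le D+\ell$. Insert the edges $((1,j),x_j)$ in the order $j=D+\ell,\dots,D+1$.

Every cell outside the base and the first row lies in or above $B$. So, just before the edge of $A_j$ is inserted, there is exactly one flag of ideals of sizes $m+1,m+2,\dots,m+1+j-D$. It adds $(1,D),\dots,(1,j)$ to the base, one cell at a time. The step destroys this flag. The corresponding point thus lies in $L_i$ and has $(N_i^+,N_i^-)=(1,0)$, which gives (A).

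After the step there is a stacking in which the base is followed by $j-D$ singletons. A rival has none, since it puts one of the cells $(1,D),\dots,(1,j-1)$ into a larger block. This gives (B).

A last step (I) joins $z_D$ to $B$. Lemma \ref{chain} now gives $J(X)\ge n-h+1$, and Theorem \ref{young} is proved.

\begin{remark}
The subspace $L_0$ in Lemma \ref{chain} is defined over $\mathbb Q$. So all the Jordan blocks constructed above occur at integer values of the variables $a_S$.
\end{remark}

\section{Appendix: examples}

The first three examples complete the proof of Theorem \ref{size}. The bound $n-h$ is attained by Theorem \ref{young}. Note that $\delta$ is additive under ordinal sums.

\paragraph{1. The bound $n-2h$.} Let $X$ be an antichain with $n\ge2$. A block of size $n$ requires a chain starting at $E_0=\emptyset$ with $\lambda_0=\lambda_1$ and $N_1^+\ne0$. Since $N_1^+=N_1^-$ by symmetry, this contradicts (\ref{pm}). So $J(X)-1=n-2$.

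\paragraph{2. The bound $\delta/2$.} Let $C$ be the disjoint union of the chains $x_1\prec x_2$ and $y_1\prec y_2$. It has $\delta=2$. Let $X$ be the ordinal sum of $k$ copies of $C$. A path system has at most two edges in each copy, and it has two only if its blocks there are $\{x_1,y_1\}$ and $\{x_2,y_2\}$. In that case the exchange of the two chains reverses both edges. So in the chain of Lemma \ref{parity}, each copy contributes to at most one difference $E_i\setminus E_{i-1}$. Hence $J(X)-1\le k=\delta/2$, and equality follows.

\paragraph{3. The bound $4\delta$.} Take the ordinal sum of antichains
\[
\{p,p'\}\oplus\{q,q'\}\oplus\{c\}\oplus\{v,v'\},
\]
and add an element $w$ whose only relations are $p\prec w\prec v$. The resulting poset has $n=8$ and $\delta=1$. Starting from $E_0=\emptyset$, insert the edges $(p,p')$, $(v,v')$, $(w,q)$, $(q,q')$.

In step 1, the forms $\lambda_1,\dots,\lambda_4$ vanish at $\pt1$ and $\pt{1,2}$, where $(N_1^+,N_1^-)$ equals $(1,1)$ and $(2,1)$. All rivals have the value $2$ at $\pt1$. Step 2 is checked in the same way with $\pt7$ and $\pt{6,7}$.

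Before step 3 there are two ideals of size $5$, obtained by adding $c$ or $w$ to $\{p,p',q,q'\}$. The rival keeps both, while $E_3$ and $E_4$ keep only the second. So $\pt5$ gives (A) and (B). Step 4 is of kind (I). Thus $J=5$.

For an ordinal sum $X\oplus X'$, give weight zero to the types that do not contain $|X|$, and product weights to the others. Then (\ref{walk}) becomes $M^X\otimes M^{X'}$. Changing $b_\emptyset$ in a factor shifts its eigenvalues, so we may assume them nonzero. The tensor product of invertible Jordan blocks of sizes $j$ and $j'$ has a block of size $j+j'-1$. Hence the ordinal sum of $k$ copies of our poset has $\delta=k$ and $J-1=4k$.

\paragraph{4. The shape $(3,2,1)$.} Here $M$ is a $16\times16$ matrix, and $J=4$ by Theorem \ref{young}. A block of size $4$ occurs at
\[
b=8\pt2-16\pt3+\pt4-\pt5+\pt{1,2,3,4,5}.
\]
Along the chain $e_1,e_2,e_3$ of Section 3.7, with $z_3=(3,1)$, all four eigenvalues equal $-16$, and $(N_1^+,N_2^+,N_3^+)=(7,8,-1)$. The rivals $\{e_3\}$ and $\{e_1,e_3\}$ have the eigenvalue $0$, and $N(\emptyset,\{e_2\})=0$. So the leading term of $G_{\emptyset,E}$ at $\zeta=-16$ is $-56(\zeta+16)^{-4}$.

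\end{document}
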